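\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{claim}[assumption]{Claim}
\newtheorem{remark}[assumption]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}

\title{Hardness of Entrywise Transformed Low Rank Approximation\\ via Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of approximating $f(UV)$ by a matrix of rank $k$, given
$U\in\R^{n\times r}$, $V\in\R^{r\times d}$ and a function $f$ applied entrywise.
Sarlos, Song, Woodruff and Zhang showed that for $f(x)=|x|^p$ with $p$ odd, this takes
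$(nd)^{1-o(1)}$ time under the Orthogonal Vectors assumption. Their bound holds for
$r=O(\log n)$, $k=n^{o(1)}$, every approximation factor, additive error below $2$, and even
for $U=V^\top$. We give a short elementary proof of the full statement. In our instances, a
finite difference of $p+2$ rows of $f(UV)$ is twice a standard basis vector, so an orthogonal
pair can be found from the row norms of the output. The reduction computes no tensor powers,
has no case analysis, and uses no sketching. The same instances give the lower bounds for
functions such as $\log(1+|x|)$ and for matrix vector products.
\end{abstract}

\section{Introduction}

Low rank approximation (LRA) replaces a large matrix by a product of two thin ones. In kernel
methods and attention layers the large matrix is itself given implicitly, as $f(UV)$ for thin
matrices $U,V$ and a scalar function $f$ \citep{performer}. The input and output are then much
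smaller than $f(UV)$, and one would like to avoid computing its $nd$ entries.

This is possible when $f(UV)$ is positive semidefinite \citep{mw-psd,bcw}. \citet{sswz} showed
that it is unlikely to be possible in general. Their main theorem (Theorem~3.1 there) reduces
the Orthogonal Vectors Problem (OVP) to LRA for $f(x)=|x|^p$ with $p$ odd. From it they derive
lower bounds for more general functions and for matrix vector products.

Theirs is the only earlier proof that we know of. It appends a random sign to each OVP vector,
so that only orthogonal pairs can produce negative entries of $UV$. Then $f(UV)$ is the sum of
a low rank matrix $P$, the entrywise $p$-th power of $UV$, and a sparse matrix that marks
solutions. The obstacle is that the LRA guarantee concerns this sum and says nothing directly
about either summand. Their reduction therefore factors $P$ using tensor powers, measures its
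distance from the returned subspace, and branches on the result. In one branch it goes on to
locate a flat sparse vector by approximating leverage scores with the algorithm of \citet{cw13}.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Step & \citet{sswz} & \textbf{This work}\\
\hline
Extra coordinates & one random sign & two deterministic coordinates\\
Ensuring few solutions & sample pairs & subsample one list\\
Tensor powers of $U,V$ & computed by the reduction & used only to bound a rank\\
Use of the output $W$ & residual test, then two cases & one threshold\\
Vector to be located & flat and sparse, plus an error term & a standard basis vector\\
Leverage scores & approximated by sketching & squared row norms of $W$\\
\hline
\end{tabular}
\caption{The two reductions from OVP to LRA for $f(x)=|x|^p$ with $p$ odd.}
\label{tab:compare}
\end{table}

\subsection{Our Contributions}

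We remove this obstacle by placing the sparse vector in the row space of $f(UV)$ itself. For
$p=1$ the idea is that, for integers $t$,
\[
|t-1|-2|t|+|t+1|=\begin{cases}2&\text{if }t=0,\\ 0&\text{otherwise.}\end{cases}
\]
Give each vector $a$ three rows, whose entries in column $b$ are $|\ip ab-1|$, $|\ip ab|$ and
$|\ip ab+1|$. A combination of these rows is the indicator of the vectors $b$ orthogonal to $a$.
After subsampling, this indicator is a standard basis vector $e_j$. If the span of an orthonormal
matrix $W$ nearly contains the three rows, then it nearly contains $e_j$, so row $j$ of $W$ is
long. Few rows of $W$ are long, and we try them all. For general odd $p$ we use $p+2$ rows in
place of three.

This proves the main theorem of \citet{sswz} without appeal to any outside result
(Theorem~\ref{thm:main}). Table~\ref{tab:compare} compares the two arguments. Both consequences
mentioned above follow in a few lines (Theorems~\ref{thm:general} and~\ref{thm:mv}). Adding a
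known dimension reduction lowers $r$ to $\poly(\log\log n)$ and allows $p$ to grow
(Theorem~\ref{thm:lowdim}). We do not revisit their separate results on $f(x)=x^p$.

\subsection{Related Work on Kernels and Fine-Grained Reductions}

We keep three ideas of \citet{sswz}: shifting inner products so that only solutions become
negative, the resulting low rank plus sparse decomposition, and brute force search over
coordinates of large leverage. Their proof for $x^p$ also uses the leverage scores of $W$.
Isolating a solution by random sampling is standard, in the spirit of \citet{vv}. That finite
differences of truncated powers have compact support is the classical construction of B-splines
\citep{cs66}. What we add is the use of this fact to put a basis vector in the row space.

Among other lower bounds for kernel problems, \citet{acss} combine rescaled copies of a kernel
linearly to prove hardness of matrix vector multiplication, which is close in spirit to our
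Theorem~\ref{thm:mv}. \citet{mw-kernel} reduce matrix multiplication to kernel LRA. Shrinking the
input until one Taylor term dominates, as we do in Theorem~\ref{thm:general}, appears both there
and in \citet{sswz}.

\section{Preliminaries}

As in \citet{sswz}, we take $U\in\R^{n\times r}$ and $V\in\R^{r\times d}$ with
$n\ge d=n^{\Omega(1)}$, and we count arithmetic operations at unit cost. We write $[M]_k$ for a
best rank $k$ approximation of $M$ in Frobenius norm. An \emph{LRA algorithm} with factor $\Delta$
and additive error $\alpha$ receives $U,V$ and, with probability at least some positive constant,
returns $W\in\R^{d\times k}$ such that
\begin{equation}\label{eq:lra}
\|f(UV)(I-WW^\top)\|_F^2\le\Delta\,\|f(UV)-[f(UV)]_k\|_F^2+\alpha .
\end{equation}
We assume that $W$ has orthonormal columns. This loses nothing for $k=n^{o(1)}$: passing to an
orthonormal basis of the column span takes $O(dk^2)$ time and cannot increase the left side of
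\eqref{eq:lra}. The rows $W_j$ of $W$ then satisfy
\begin{equation}\label{eq:rows}
\|e_j^\top(I-WW^\top)\|_2^2=1-\|W_j\|_2^2,\qquad \sum_j\|W_j\|_2^2\le k .
\end{equation}
The map $q(x)\mapsto q(x)-q(x+1)$ lowers the degree of a polynomial. Applying it $p+1$ times gives
\begin{equation}\label{eq:diff}
\sum_{i=0}^{p+1}(-1)^i\binom{p+1}{i}q(i)=0\qquad\text{whenever }\deg q\le p .
\end{equation}

In OVP we are given a list $A$ of $n$ vectors and a list $B$ of $d$ vectors in $\{0,1\}^s$. Call
$b\in B$ \emph{matched} if $\ip ab=0$ for some $a\in A$. The task is to decide whether a matched
vector exists. We use the same hypothesis as \citet{sswz}.

\begin{assumption}[Hardness of OVP, \citealp{w05}]\label{ass:ov}
For every dimension $s$ with $s=\omega(\log n)$ and $s=n^{o(1)}$, bounded-error randomized
algorithms for OVP need $(nd)^{1-o(1)}$ time. That is, none runs in time $O((nd)^{1-\epsilon})$
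for a constant $\epsilon>0$.
\end{assumption}

\begin{remark}
As usual, a lower bound for $r=O(\log n)$ excludes an algorithm that, for one fixed $\epsilon>0$,
runs in time $O_c((nd)^{1-\epsilon})$ on inputs with $r\le c\log n$, for every constant $c$. The
reduction of \citet{sswz} has $r=s+1$, and ours has $r=s+2$. Theorem~\ref{thm:lowdim} covers the
stricter reading in which $c$ is fixed in advance.
\end{remark}

\begin{remark}
Assumption~\ref{ass:ov} was traditionally justified by the Strong Exponential Time Hypothesis.
Refutations of that hypothesis were announced in October 2026, but \citet{chukhin} reports that
the Orthogonal Vectors conjecture remains open. Our reduction itself is unconditional.
\end{remark}

\section{LRA Runtime Lower Bounds}

For $a\in A$, $b\in B$ and $i\in\{0,1,\dots,p+1\}$, define the following vectors in dimension
$r=s+2$:
\[
u_{a,i}=(a,\,-1,\,i),\qquad v_b=(b,\,1,\,1).
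\]
Their inner products are
\begin{equation}\label{eq:ip}
\ip{u_{a,i}}{v_b}=\ip ab-1+i,\qquad
\ip{u_{a,i}}{u_{a',i'}}=\ip a{a'}+1+ii',\qquad
\ip{v_b}{v_{b'}}=\ip b{b'}+2 .
\end{equation}
The only negative ones are $\ip{u_{a,0}}{v_b}=-1$ for orthogonal pairs $a,b$.
Algorithm~\ref{alg:red} is the reduction.

\begin{algorithm}[htb]
\caption{Solving OVP from the row norms of an LRA}\label{alg:red}
\begin{algorithmic}[1]
\Require Lists $A,B$ with $(p+2)|A|+|B|\le n$ and $|B|\le d$.
\For{$t=1,\dots,\lceil\log_2 d\rceil+1$}
\State Form $B'$ by keeping each member of $B$ independently with probability $2^{-t}$.
\State Let $U\in\R^{n\times r}$ have as rows all $u_{a,i}$ and all $v_b$ with $b\in B'$, padded with zero rows.
\State Let $V\in\R^{r\times d}$ have as columns all $v_b$ with $b\in B'$, padded with zero columns.
\Statex \hspace{\algorithmicindent}(In the symmetric case, where $d=n$, let $V=U^\top$ instead.)
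\State Let $W=\texttt{LRA}(2U,2V)$.
\For{each $j$ such that $\|W_j\|_2^2\ge 1/2$ and column $j$ of $V$ is some $v_b$}
\State Compare $b$ with every $a\in A$, and \Return YES if some $\ip ab=0$.
\EndFor
\EndFor
\State \Return NO.
\end{algorithmic}
\end{algorithm}

\subsection{The Function $|x|^p$ for Odd Integers $p$}

\begin{theorem}\label{thm:main}
Let $f(x)=|x|^p$ for an odd constant $p\ge1$. Let $\Delta\ge1$ be arbitrary, possibly depending
on $n$, and let $\alpha<2$.
\begin{enumerate}
\item[(i)] An LRA algorithm for $r=s+2$ and some $k\ge r^p+2$ that runs in time $T$ yields an OVP
algorithm in dimension $s$ that runs in time $O((T+nks)\log n)$.
\item[(ii)] Under Assumption~\ref{ass:ov}, LRA with $r=O(\log n)$ and
$k=\lceil\log n\rceil^{p+1}=n^{o(1)}$ requires $(nd)^{1-o(1)}$ time.
\end{enumerate}
For $d=n$, both parts hold even if the LRA algorithm only accepts inputs with $U=V^\top$.
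\end{theorem}

\begin{proof}
We first analyze a round of Algorithm~\ref{alg:red} that isolates one matched vector. The argument
is the same for both choices of $V$.

\begin{claim}\label{clm:key}
Suppose that $B'$ has exactly one matched member $b$, and that $v_b$ is column $j$ of $V$. Then
$M=f(UV)$ has rank at most $r^p+2$, and every $W$ with orthonormal columns satisfies
\[
1-\|W_j\|_2^2\le 4^p\,\|M(I-WW^\top)\|_F^2 .
\]
\end{claim}

\begin{proof}[Proof of the claim]
Let $P$ be the entrywise $p$-th power of $UV$, and let $E$ be the $0/1$ matrix marking the negative
entries of $UV$. By \eqref{eq:ip} these entries equal $-1$. Since $p$ is odd,
\[
M=P+2E .
\]
We have $\rank P\le r^p$, because $\ip uv^p=\ip{u^{\otimes p}}{v^{\otimes p}}$. We have
$\rank E\le2$, because $E$ vanishes outside the row and the column of $v_b$. This gives the rank
bound.

Choose $a\in A$ orthogonal to $b$. Let $z\in\R^n$ have entry $(-1)^i\binom{p+1}{i}$ at the row of
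$u_{a,i}$, for $0\le i\le p+1$, and zeros elsewhere. Thus $\|z\|_2\le\|z\|_1=2^{p+1}$. For every
column $v$ of $V$, the quantity $\ip{u_{a,i}}{v}^p$ is a polynomial in $i$ of degree at most $p$,
so $z^\top P=0$ by \eqref{eq:diff}. In these $p+2$ rows, the only nonzero entry of $E$ is in the row
of $u_{a,0}$ and column $j$. Hence
\[
z^\top M=2e_j^\top .
\]
Multiplying by $I-WW^\top$ and using \eqref{eq:rows}, we get
\[
4\,(1-\|W_j\|_2^2)=\|z^\top M(I-WW^\top)\|_2^2\le4^{p+1}\|M(I-WW^\top)\|_F^2 .\qedhere
\]
\end{proof}

In such a round, the matrix $f(2U\cdot2V)=4^pM$ has rank at most $k$, so the term with $\Delta$ in
\eqref{eq:lra} is zero. If the LRA call succeeds, then $16^p\|M(I-WW^\top)\|_F^2\le\alpha$, and the
claim gives $1-\|W_j\|_2^2\le\alpha/4^p<1/2$. So $b$ is tested and the algorithm returns YES.

Now suppose that $B$ has $m\ge1$ matched members. In round $t=\lceil\log_2m\rceil+1$ the sampling
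rate $\rho=2^{-t}$ satisfies $1/4<m\rho\le1/2$. Exactly one matched member is kept with probability
\[
m\rho(1-\rho)^{m-1}\ge m\rho(1-m\rho)\ge1/8 .
\]
Thus the algorithm returns YES with constant probability. It never returns YES wrongly, so $O(1)$
repetitions bring the error below $1/3$.

By \eqref{eq:rows}, a round tests at most $2k$ vectors, so it takes $O(T+nks)$ time. To meet the
size requirement of Algorithm~\ref{alg:red}, cut both lists into blocks of at most $n/(p+3)$ vectors
and run it on all $O(p^2)$ pairs of blocks. This proves (i).

For (ii), suppose that $T=O_c((nd)^{1-\epsilon})$ whenever $r\le c\log n$. For each constant $c$ we
have $k\ge r^p+2$ once $n$ is large. Since $d=n^{\Omega(1)}$, part (i) solves OVP in dimension
$s\le c\log n-2$ in time $(nd)^{1-\epsilon'}$ for all $n$ beyond some $n_c$, where $\epsilon'>0$ does
not depend on $c$. Letting $c=c(n)\le\log n$ tend to infinity slowly enough that $n\ge n_{c(n)}$
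contradicts Assumption~\ref{ass:ov}.
\end{proof}

\begin{remark}
The proof uses \eqref{eq:lra} only when the transformed matrix has rank at most $k$. The bound
$\alpha<2$ can also be dropped. Calling the algorithm on $(\lambda U,\lambda V)$, with $\lambda\ge2$
and $\lambda^4\ge8\alpha$, gives $1-\|W_j\|_2^2\le\alpha(4/\lambda^4)^p\le1/2$.
\end{remark}

\subsection{General Functions and Growing $p$}

The proof of the main theorem is now complete. The remaining statements are extensions, proved in
Appendix~\ref{app}. The first is Theorem~3.2 of \citet{sswz}. It covers $\log(1+|x|)$, with $p=1$.

\begin{theorem}\label{thm:general}
Let $g(x)=\gamma|x|^p+O(|x|^{p+1})$ as $x\to0$, where $\gamma\ne0$ and $p$ is odd. Then
Theorem~\ref{thm:main} holds with $g$ in place of $f$ and $\alpha=0$.
\end{theorem}

The next theorem treats nonconstant $p$ and a much smaller $r$. Any larger $r$ follows by padding
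with zeros.

\begin{theorem}\label{thm:lowdim}
Let $f(x)=|x|^p$ for odd $p=p(n)=O(\log n)$. There are $r=O((\log\log n)^6)$ and $k=n^{o(1)}$ such
that, under Assumption~\ref{ass:ov}, LRA with any $\Delta\ge1$ and $\alpha<2$ requires
$(nd)^{1-o(1)}$ time. For $d=n$ this remains true on inputs with $U=V^\top$.
\end{theorem}

\section{Lower Bounds on Matrix Vector Products}

\citet[Theorem~4.3]{sswz} obtain hardness of matrix vector products by building an LRA algorithm out
of them. With our instances, one product with the all-ones vector $\mathbf 1$ is enough.

\begin{theorem}\label{thm:mv}
Let $g$ be as in Theorem~\ref{thm:general} and $r=O(\log n)$. Under Assumption~\ref{ass:ov},
computing $g(UV)\mathbf 1$ to entrywise error $n^{-2p-1}$ with constant probability requires
$(nd)^{1-o(1)}$ time. For $d=n$ this remains true on inputs with $U=V^\top$.
\end{theorem}

\appendix
\section{Remaining Lower Bound Proofs}\label{app}

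\begin{proof}[Proof of Theorem~\ref{thm:general}]
In Algorithm~\ref{alg:red}, call the LRA algorithm for $g$ on $(\lambda U,\lambda V)$, for a small
$\lambda>0$. Let $M$ be the entrywise $p$-th power of $|UV|$ as before, and put
$G=g(\lambda^2UV)/(\gamma\lambda^{2p})$. The entries of $UV$ are $O(s)$. So once $\lambda^2s$ is
below a suitable constant,
\begin{equation}\label{eq:taylor}
\text{every entry of } G-M \text{ is } O(\lambda^2s^{p+1}).
\end{equation}
Hence $\eta=\|G-M\|_F=O(n\lambda^2s^{p+1})$. In a round that isolates one matched vector,
$\rank M\le k$, so $\|G-[G]_k\|_F\le\eta$. With $\alpha=0$, the guarantee \eqref{eq:lra} is invariant
under scaling the transformed matrix. A successful call therefore gives
\[
\|M(I-WW^\top)\|_F\le\eta+\|G(I-WW^\top)\|_F\le(1+\sqrt\Delta)\,\eta .
\]
Choose $\lambda=1/\poly(n,s,\Delta)$ so that the right side is at most $2^{-p-1}$.
Claim~\ref{clm:key} gives $\|W_j\|_2^2\ge3/4$, and the rest of the proof of Theorem~\ref{thm:main} is
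unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdim}]
We use the following result of \citet{w18}, which is Theorem~2.1 in the arXiv version.
\begin{quote}
Given $1\le\ell\le s$ and lists $A,B$ of at most $n$ vectors in $\{0,1\}^s$, one can compute in time
$n\cdot s^{O(s/\ell)}$ lists $\hat A,\hat B$ of the same sizes in $\mathbb Z^{\ell+1}$ and a set $L$
of $s^{O(s/\ell)}$ integers, all numbers having $O((s\log s)/\ell)$ bits, such that $A\times B$
contains an orthogonal pair if and only if $\ip{\hat a}{\hat b}\in L$ for some $\hat a\in\hat A$ and
$\hat b\in\hat B$.
\end{quote}
Take $s=\lceil\log n\log\log n\rceil$ and $\ell=\lceil\log\log n\rceil^3$, so that
$s^{O(s/\ell)}=n^{o(1)}$. For each $h\in L$, form the lists of vectors $(\hat a,1)^{\otimes2}$ and
$(\hat b,-h)^{\otimes2}$. A pair with one vector from each list is orthogonal exactly when
$\ip{\hat a}{\hat b}=h$. All inner products, within or between the lists, are squares of integers.

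The proof of Theorem~\ref{thm:main}(i) needs only that these inner products are nonnegative integers.
It therefore applies to the new lists, with $r=(\ell+2)^2+2=O((\log\log n)^6)$. We replace the bound
$\rank P\le r^p$ by $\rank P\le(p+1)^r$, which holds because $\ip uv^p$ is a linear combination of at
most $(p+1)^r$ fixed monomials in $u$. So we may take $k=(p+1)^r+2=2^{O((\log\log n)^7)}=n^{o(1)}$.
Running over all $h\in L$ and all $O(p^2)$ pairs of blocks solves OVP in dimension $s=\omega(\log n)$
in time $n^{o(1)}(T+n)$. Assumption~\ref{ass:ov} now gives the bound on $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
Cut the lists into blocks as before, and build $U,V$ as in Algorithm~\ref{alg:red} with $B'=B$. For
each $a\in A$, let $z_a$ be the vector of signed binomial coefficients on the rows $u_{a,i}$, as in
Claim~\ref{clm:key}. The identities $M=P+2E$ and $z_a^\top P=0$ did not use isolation, so
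\[
z_a^\top M\mathbf 1=2\,\bigl|\{b\in B:\ip ab=0\}\bigr| .
\]
Take $\lambda=1/n$ and $s=n^{o(1)}$. Divide the computed approximation of $g(\lambda^2UV)\mathbf 1$ by
$\gamma\lambda^{2p}$. By \eqref{eq:taylor}, the result equals $M\mathbf 1$ up to entrywise error
$O(s^{p+1}/n)=o(1)$. Since $\|z_a\|_1=2^{p+1}$ is constant, rounding recovers all the counts in $O(n)$
further time. If some count is positive, we confirm it by comparing one such $a$ with all of $B$. This
gives an OVP algorithm with one-sided error, and we conclude as in Theorem~\ref{thm:main}(ii).
\end{proof}

\end{document}
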